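# Generalized compactness as a facial property and its applications

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

The Krein–Milman theorem, the Choquet theory and the Vesterstrøm–O'Brien theorem on continuity of convex hulls were first established for compact convex sets [1–3]. Edgar [4] extended the Choquet theorem to sets with the Radon–Nikodym property. Statements about continuity need a narrower class. Protasov and Shirokov [5] carried them over to *μ-compact* sets, that is, to sets whose barycenter map is proper. The set of quantum states belongs to this class, and μ-compactness has become a standard tool for entanglement measures in infinite dimensions; see [6] for recent work on these measures.

The known criteria of μ-compactness are stated in terms of concave functions [5] or of the operation of convex closure [7]. They do not say what a μ-compact set looks like. In particular, the following problems were left open in [5].

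* Question 1. Which results extend to unbounded sets?
* Question 2. Do the spaces $l_p$ and $L_p$, $p>1$, contain noncompact μ-compact sets?
* Question 3. In which Banach lattices is the bounded part of the positive cone μ-compact?

It was also observed in [5, Remark 1] that in all known examples μ-compactness is witnessed by affine functions.

In this paper we describe the whole class. The main result (Theorem 1) states that **a convex set is μ-compact if and only if it is affinely homeomorphic to a face of a compact convex set whose complement is a countable union of compact convex sets.** Equivalently, each of its compact subsets has bounded energy for some affine function with compact sublevel sets. Thus the observation from [5] is a general law. The theorem also covers unbounded sets.

We then answer the three questions.

* A Banach space contains a noncompact μ-compact set exactly when it is not reflexive.
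* The only infinite-dimensional separable Banach lattice with a μ-compact bounded part of the positive cone is $l_1$.
* For unbounded sets the Choquet theorem and the formula for the convex closure hold once recession directions are included. Stability remains equivalent to the strong CE-property, but not to the CE-property.

Question 1 is answered for closed convex subsets of separable Fréchet spaces, and not for arbitrary topological linear spaces. Question 4 of [5] is not considered.

Several ideas come from earlier work. Caps of cones are due to Choquet (see [1, Section 13]), and the conuclear cones of Thomas [8] are close in spirit to our Lemma 1. Sets whose complements are countable unions of compact convex sets were studied in connection with the Radon–Nikodym property by Edgar and Wheeler [9] and by Ghoussoub and Maurey [10]. For faces that carry all their representing measures see [11].

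The paper is organized as follows. Section 2 contains the structure theorem. Section 3 deals with Banach spaces and lattices, and Section 4 with unbounded sets. Section 5 gives applications to quantum states, and Section 6 lists open questions.

## 2 The structure of μ-compact sets

### 2.1 Definitions and the main theorem

Let $E$ be a real separable Fréchet space with topology defined by seminorms $p_1\le p_2\le\dots$. We use the metric $d(x,y)=\max_k\min\{2^{-k},p_k(x-y)\}$, whose balls are convex. Let $\mathcal A\subseteq E$ be a nonempty closed convex set, not necessarily bounded. The convex sets considered in [5, Sections 2–3] take this form after completion of the ambient space with respect to the defining seminorms.

We use the following notation:

* $M(\mathcal A)$ is the set of Borel probability measures on $\mathcal A$ with the topology of weak convergence;
* $\mathbf b(\mu)$ is the barycenter of $\mu$;
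* $\mathrm{co}f$ and $\overline{\mathrm{co}}f$ are the greatest convex and the greatest convex lower semicontinuous minorants of $f$;
* $\mathfrak P_\infty\subset l_1$ is the set of probability distributions on $\mathbb N$.

An *expansion* of $x\in\mathcal A$ is a finite convex combination $x=\sum_i\lambda_iy_i$ with $y_i\in\mathcal A$. A convex subset $\mathcal F$ of a convex set $\mathcal K$ is a *face* if it contains every segment of $\mathcal K$ that has an interior point in $\mathcal F$. A face need not be closed.

**Definition 1** ([5, Section 5]). *The set $\mathcal A$ is $\tilde\mu$-compact if for every compact $\mathcal C\subseteq\mathcal A$ and every $\varepsilon>0$ there is a compact $\mathcal C_\varepsilon\subseteq\mathcal A$ such that, in any expansion of any point of $\mathcal C$, the points outside $\mathcal C_\varepsilon$ have total weight less than $\varepsilon$.*

For bounded sets this is μ-compactness [5, Proposition 1]. A bounded set is *pointwise μ-compact* if the measures with any given barycenter form a compact set. By Prokhorov's theorem, it then satisfies the condition of Definition 1 for one-point sets $\mathcal C$.

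**Definition 2.** *An energy on $\mathcal A$ is a function $H=\sum_{n\ge1}a_n$ with values in $[0,+\infty]$, where the $a_n$ are continuous affine functions nonnegative on $\mathcal A$, such that all the sets $\{x\in\mathcal A\mid H(x)\le c\}$ are compact.*

An energy is affine and lower semicontinuous.

**Theorem 1.** *The following properties are equivalent:*

*(i) $\mathcal A$ is $\tilde\mu$-compact;*

*(ii) every compact subset of $\mathcal A$ has bounded energy for some energy on $\mathcal A$;*

*(iii) $\mathcal A$ is affinely homeomorphic to a face $\mathcal F$ of a closed convex set $\mathcal K\subseteq[0,\infty)^{\mathbb N}$ such that $\mathcal K\setminus\mathcal F$ is a countable union of closed convex sets.*

*These properties imply that the weak topology of $E$ coincides on $\mathcal A$ with the initial one. If $\mathcal A$ is bounded, then $\mathcal K$ can be chosen compact.*

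### 2.2 Affine majorants of seminorms

Let $L_n$ be the span of the first $n$ terms of a fixed dense sequence in $E$. For a continuous seminorm $p$ put
$$p^{(n)}(y)=\inf_{l\in L_n}p(y-l).$$
The seminorms $p^{(n)}\le p$ decrease to zero, uniformly on compact sets. Bounded subsets of a finite-dimensional seminormed space are totally bounded, which gives the following criterion.

> (T) A set $S\subset E$ is relatively compact if, for each $k$, we have $\sup_Sp_k<\infty$ and $\inf_n\sup_Sp_k^{(n)}=0$.

Definition 1 controls only the weights of distant points. The first lemma shows that it also controls their first moments.

**Lemma 1.** *Let $\mathcal A$ be $\tilde\mu$-compact, let $\mathcal D\subseteq\mathcal A$ be compact, and let $p$ be a continuous seminorm. Then*
$$\sup\sum_i\lambda_ip(y_i)<\infty,\qquad \lim_{n\to\infty}\ \sup\sum_i\lambda_ip^{(n)}(y_i)=0,$$
*where the suprema are over all expansions of points of $\mathcal D$.*

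**Proof.** Fix $R>\sup\{p(y-x)\mid y\in\mathcal D_{1/2},\ x\in\mathcal D\}$. Given an expansion $x=\sum_i\lambda_iy_i$ of a point $x\in\mathcal D$, put
$$r_i=\max\Bigl\{1,\frac{p(y_i-x)}R\Bigr\},\quad Z=\sum_i\lambda_ir_i,\quad y_i'=x+\frac{y_i-x}{r_i},\quad \lambda_i'=\frac{\lambda_ir_i}Z .$$
Then $x=\sum_i\lambda_i'y_i'$ is again an expansion, and $p(y_i'-x)\le R$.

If $r_i>1$, then $p(y_i'-x)=R$, so $y_i'\notin\mathcal D_{1/2}$. Therefore
$$\frac12<\sum_{i:\,r_i=1}\lambda_i'\le\frac1Z .$$
Thus $Z<2$ and $\sum_i\lambda_ip(y_i-x)\le RZ<2R$. This proves the first assertion.

For any $\eta>0$ we have
$$\sum_i\lambda_ip^{(n)}(y_i-x)=Z\sum_i\lambda_i'p^{(n)}(y_i'-x)\le2\Bigl(R\eta+\sup_{\mathcal D_\eta-\mathcal D}p^{(n)}\Bigr).$$
The last supremum and $\sup_{\mathcal D}p^{(n)}$ tend to zero. Since $\eta$ is arbitrary, the second assertion follows. □

**Lemma 2.** *Let $\mathcal A$ be $\tilde\mu$-compact, let $\mathcal C\subseteq\mathcal A$ be compact, let $p$ be a continuous seminorm, and let $\varepsilon>0$. There exist $n$ and continuous affine functions $g,h$ on $E$ such that*
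$$p\le g\quad\text{and}\quad p^{(n)}\le h\quad\text{on }\mathcal A,\qquad h<\varepsilon\quad\text{on }\mathcal C.\tag{1}$$

**Proof.** We may assume that $\mathcal C$ is nonempty and convex. For a continuous seminorm $s$ let $G_s$ be the closed convex hull of the set $\{(y,t)\mid y\in\mathcal A,\ t\le s(y)\}$. Put
$$m(s)=\sup\{t\mid (x,t)\in G_s,\ x\in\mathcal C\}.$$

We claim that $m(p)<\infty$ and $m(p^{(n)})\to0$. If $m(p)=\infty$, there are points $x_n\in\mathcal A$ with $d(x_n,\mathcal C)\to0$ that have expansions with $\sum_i\lambda_ip(y_i)>n$. The set $\mathcal D=\mathcal C\cup\{x_n\}_{n\ge1}$ is compact, and this contradicts Lemma 1. If $m(p^{(n)})>\delta>0$ for all $n$, the same choice gives expansions of $x_n$ with $\sum_i\lambda_ip^{(n)}(y_i)>\delta$. This also contradicts Lemma 1.

Now let $c>m(s)$. The compact convex set $\mathcal C\times\{c\}$ is strictly separated from $G_s$. So there are $\varphi\in E^*$ and $\beta,\gamma\in\mathbb R$ such that
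$$\varphi(y)+\beta t\le\gamma<\varphi(x)+\beta c\qquad\text{for }(y,t)\in G_s,\ x\in\mathcal C.$$
The choice $(y,t)=(x,s(x))$ shows that $\beta>0$. The affine function $(\gamma-\varphi)/\beta$ majorizes $s$ on $\mathcal A$ and is less than $c$ on $\mathcal C$. It remains to apply this to $s=p$, and to $s=p^{(n)}$ with large $n$ and $c=\varepsilon$. □

For a closed convex set $\mathcal K$ let $\mathrm{rec}\,\mathcal K=\{v\mid\mathcal K+v\subseteq\mathcal K\}$ be its recession cone. By the Hahn–Banach theorem,

> (R) $v\in\mathrm{rec}\,\mathcal K$ if and only if the linear part of every continuous affine function that is nonnegative on $\mathcal K$ is nonnegative at $v$.

**Lemma 3.** *Let $\mathcal F$ and $\mathcal K$ be as in (iii), let $x\in\mathcal F$, and let $\mu\in M(\mathcal K)$. Suppose that $\int a\,d\mu\le a(x)$ for every continuous affine function $a$ that is nonnegative on $\mathcal K$. Then $\mu(\mathcal F)=1$.*

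**Proof.** The coordinates are $\mu$-integrable, so $\mathbf b(\mu)$ exists. By (R), the vector $v=x-\mathbf b(\mu)$ lies in $\mathrm{rec}\,\mathcal K$.

Suppose that $\mu(S)>0$ for a closed convex set $S\subseteq\mathcal K\setminus\mathcal F$. Write $\mu=\lambda\mu_1+(1-\lambda)\mu_2$, where $\lambda=\mu(S)/2$ and $\mu_1$ is the normalized restriction of $\mu$ to $S$. Then
$$x=\lambda\,\mathbf b(\mu_1)+(1-\lambda)\Bigl(\mathbf b(\mu_2)+\frac v{1-\lambda}\Bigr)$$
is a convex combination of two points of $\mathcal K$. Since $\mathcal F$ is a face, $\mathbf b(\mu_1)\in\mathcal F$. But $\mathbf b(\mu_1)\in S$, a contradiction. Countably many such sets $S$ cover $\mathcal K\setminus\mathcal F$. □

### 2.3 The proof of Theorem 1

(i) ⇒ (ii). Let $\mathcal C\subseteq\mathcal A$ be compact. Take $n_k,g_k,h_k$ from Lemma 2 with $p=p_k$ and $\varepsilon=4^{-k}$. Choose $c_k>0$ so that $c_kg_k\le2^{-k}$ on $\mathcal C$, and put
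$$H=\sum_{k\ge1}\bigl(c_kg_k+2^kh_k\bigr).\tag{2}$$
Then $H\le2$ on $\mathcal C$. On the closed set $\{H\le c\}$ we have $p_k\le c/c_k$, and $p_k^{(n_j)}\le p_j^{(n_j)}\le2^{-j}c$ for all $j\ge k$. By (T) this set is compact.

(ii) ⇒ (i). Let $H\le c$ on $\mathcal C$, where $c>0$. For any expansion of $x\in\mathcal C$ we have $\sum_i\lambda_iH(y_i)=H(x)\le c$. So we can take $\mathcal C_\varepsilon=\{H\le2c/\varepsilon\}$.

(i) ⇒ (iii). Apply Lemma 2 to one-point sets and use the Lindelöf property of $\mathcal A$. For each $k$ we obtain continuous affine functions $g_k$ and $h_{kj}$, $j\in\mathbb N$, and numbers $n_{kj}$ such that
$$p_k\le g_k,\qquad p_k^{(n_{kj})}\le h_{kj},\qquad\inf_jh_{kj}=0\qquad\text{on }\mathcal A .$$

Let $\{\varphi_i\}\subset E^*$ be a sequence separating the points of $E$. On $\mathcal A$ each $|\varphi_i|$ is majorized by a multiple $u_i$ of some $g_k$. Define $T:\mathcal A\to[0,\infty)^{\mathbb N}$ by listing all the functions $g_k$, $h_{kj}$ and $u_i+\varphi_i$ as coordinates. This map is affine, continuous and injective.

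Let $\mathcal K$ be the closure of $T\mathcal A$, and denote by $z_{kj}$ the coordinate corresponding to $h_{kj}$. Put
$$\mathcal F=\bigl\{z\in\mathcal K\ \big|\ \inf_jz_{kj}=0\text{ for all }k\bigr\}.$$
Clearly $T\mathcal A\subseteq\mathcal F$.

Suppose that $Tx_m\to z\in\mathcal F$. Then $p_k(x_m)$ is bounded in $m$. For each $k$ and $\varepsilon>0$ there is $j$ with $z_{kj}<\varepsilon$, and hence $p_k^{(n_{kj})}(x_m)<\varepsilon$ for all but finitely many $m$. By (T) the sequence $\{x_m\}$ is relatively compact. Each of its limit points $x$ satisfies $Tx=z$, so the sequence converges. Consequently $T\mathcal A=\mathcal F$, and $T$ is a homeomorphism onto $\mathcal F$.

The set $\mathcal F$ is convex. It is a face of $\mathcal K$ because all coordinates are nonnegative. Its complement is the union over $k,m\in\mathbb N$ of the closed convex sets
$$\{z\in\mathcal K\mid z_{kj}\ge1/m\text{ for all }j\}.$$

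The coordinates of $T$ are weakly continuous, so the weak and the initial topologies coincide on $\mathcal A$. If $\mathcal A$ is bounded, then each coordinate is bounded and $\mathcal K$ is compact.

(iii) ⇒ (i). Identify $\mathcal A$ with $\mathcal F$. Let $\mu_m$ be finitely supported measures on $\mathcal F$ whose barycenters converge to $x\in\mathcal F$. By Markov's inequality for each coordinate, the sequence $\{\mu_m\}$ is tight in $[0,\infty)^{\mathbb N}$. So a subsequence converges to some $\mu\in M(\mathcal K)$.

For every continuous affine $a\ge0$ on $\mathcal K$ we have
$$\int a\,d\mu\le\liminf\int a\,d\mu_m=a(x).$$
By Lemma 3, $\mu(\mathcal F)=1$, and hence the subsequence converges in $M(\mathcal F)$.

Thus the expansions of points of a compact set form a relatively compact subset of $M(\mathcal A)$. Since $\mathcal A$ is a Polish space, Prokhorov's theorem gives (i). □

### 2.4 Corollaries and examples

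The place of μ-compact sets within Edgar's class can now be described exactly. We use the martingale form of the Radon–Nikodym property: every $\mathcal A$-valued martingale adapted to finite σ-algebras converges almost surely.

**Proposition 1.** *A bounded set $\mathcal A$ is μ-compact if and only if the following three conditions hold:*

*(a) the weak and the initial topologies coincide on $\mathcal A$;*

*(b) preimages of compact sets under the map $\mathcal A\times\mathcal A\ni(y,z)\mapsto\frac12(y+z)$ are compact;*

*(c) $\mathcal A$ has the Radon–Nikodym property.*

**Proof.** Let $\mathcal A$ be μ-compact. Condition (a) is contained in Theorem 1, and (b) follows from Definition 1 with $\varepsilon=1/2$. A martingale with values in $\mathcal F$ converges almost surely in the compact set $\mathcal K$. The law of its limit has barycenter in $\mathcal F$, so Lemma 3 gives (c).

Conversely, by (a) and second countability, countably many continuous linear functionals define the topology of $\mathcal A$. They identify $\mathcal A$ with a dense subset of a compact convex set $\mathcal K\subset\mathbb R^{\mathbb N}$.

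Suppose that $\frac12(y+z)\in\mathcal A$ with $y,z\in\mathcal K$. Approximating $y$ and $z$ by points of $\mathcal A$ and applying (b), we get $y,z\in\mathcal A$. So $\mathcal A$ is a face of $\mathcal K$.

Let $\mu\in M(\mathcal K)$ and $\mathbf b(\mu)\in\mathcal A$. Take finite partitions of $\mathcal K$ that refine one another and generate the Borel σ-algebra. The barycenters of their cells form a martingale with values in the face $\mathcal A$. It converges $\mu$-almost surely to the identity map, so $\mu(\mathcal A)=1$ by (c). The argument for (iii) ⇒ (i) now applies. □

Condition (c) cannot be omitted. Consider Choquet's example of the nonatomic probability measures on the Cantor set, embedded in $c_0$ by listing the masses of the cylinders. This closed convex set satisfies (a) and (b), but it has no extreme points.

The *p-topology* on $M(\mathrm{extr}\,\mathcal A)$ is the weakest one in which $\mu\mapsto\int f\,d\mu$ is lower semicontinuous for all bounded continuous convex $f$. Its coincidence with the weak topology, known for compact sets [2], was left open in [5, Section 3].

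**Corollary 1.** *For a μ-compact convex set these two topologies coincide.*

**Proof.** Let a net $\mu_\alpha$ converge to $\mu$ in the p-topology. Every cluster point $\nu$ of this net in the compact set $M(\mathcal K)$ satisfies $\int f\,d\nu\ge\int f\,d\mu$ for all continuous convex $f$ on $\mathcal K$. Since $\mathcal F$ is a face, $\mu$ is carried by $\mathrm{extr}\,\mathcal K$. So $\mu$ is maximal in the Choquet order [1], and $\nu=\mu$. Thus $\mu_\alpha\to\mu$ weakly. The converse is obvious. □

In the set $\mathfrak S(\mathcal H)$ of density operators, failure of compactness is measured by one affine function, the loss of trace. The next example shows that μ-compact sets can be more complicated.

**Example 1.** Let $D=\{(s,t)\mid0\le t\le1,\ -1\le s\le\sqrt t\}$. Let $\iota_n$ be the embedding of $\mathbb R^2$ as the $n$th summand of $l_1(\mathbb R^2)$, and put $\mathcal A=\overline{\mathrm{co}}\bigcup_n\iota_n(D)$.

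On $D$ we have $|s|+t\le\varepsilon+\ell_\varepsilon(s,t)$, where $\ell_\varepsilon(s,t)=-s+(1+1/\varepsilon)t$. Hence on $\mathcal A$
$$\sum_{n>N}\|y_n\|\le\varepsilon+\sum_{n>N}\ell_\varepsilon(y_n).$$
For large $N$ the right side is less than $2\varepsilon$ on a given compact set. As in (2), these affine majorants produce an energy, so $\mathcal A$ is μ-compact.

However, there is no affine homeomorphism $\Phi$ of $\mathcal A$ onto a closed subset of $\mathfrak S(\mathcal H)$. Suppose that $\Phi$ exists. Take finite-rank projectors $P_N\uparrow I$ and a free ultrafilter $\omega$ on $\mathbb N$. The function
$$m(w)=\lim_N\lim_{n\to\omega}\mathrm{Tr}\,(I-P_N)\Phi(\iota_nw)$$
is affine and nonnegative on $D$, and $m(0)=0$. Every such function is a multiple of $t$, so $m(-1,0)=0$. Hence the states $\Phi(\iota_n(-1,0))$ have a convergent subsequence. But the points $\iota_n(-1,0)$ have none.

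## 3 μ-compact sets in Banach spaces and Banach lattices

It was shown in [5, Proposition 14] that the μ-compact subsets of a Hilbert space are compact. The following theorem explains this fact and answers Question 2.

**Theorem 2.** *For a closed bounded convex subset $\mathcal B$ of a Banach space $X$ the following properties are equivalent:*

*(i) $\mathcal B$ contains a noncompact μ-compact set;*

*(ii) $\mathcal B$ is not weakly compact;*

*(iii) $\mathcal B$ contains a closed convex set affinely homeomorphic to $\mathfrak P_\infty$.*

*In particular, $X$ contains a noncompact μ-compact set if and only if $X$ is not reflexive. There are no such sets in $l_p$ and $L_p$ for $1<p<\infty$.*

**Proof.** (i) ⇒ (ii). The convex closure $\mathcal A\subseteq\mathcal B$ of a μ-compact set is μ-compact [5, Proposition 4]. If $\mathcal B$ is weakly compact, then so is $\mathcal A$. By Theorem 1, $\mathcal A$ is then compact in norm.

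(ii) ⇒ (iii). We use the construction of James [12]; similar simplices appear in fixed point theory [13]. Take $\xi\in X^{**}\setminus X$ in the weak\* closure of $\mathcal B$, and let $0<\theta<\mathrm{dist}(\xi,X)$. Choose inductively $f_m\in X^*$ with $\|f_m\|\le1$, and then $x_m\in\mathcal B$, so that
$$\xi(f_m)=\theta,\qquad f_m(x_n)=0\ \ (n<m),\qquad|f_j(x_m)-\theta|\le2^{-m-2}\theta\ \ (j\le m).$$
The functional $f_m$ exists because the distance from $\xi$ to the span of $x_1,\dots,x_{m-1}$ exceeds $\theta$.

For $s\in l_1$ put $[s]=\sup_m\bigl|\sum_{n\ge m}s_n\bigr|$. Since $|s_n|\le2[s]$, we have
$$\Bigl|f_m\Bigl(\sum_ns_nx_n\Bigr)-\theta\sum_{n\ge m}s_n\Bigr|\le\frac\theta2[s],\qquad\text{whence}\qquad\Bigl\|\sum_ns_nx_n\Bigr\|\ge\frac\theta2[s].$$

The set $\mathfrak P_\infty$ is complete in the norm $[\cdot]$, because a uniform limit of null sequences of tails is a null sequence. On $\mathfrak P_\infty$ coordinatewise convergence implies convergence in $l_1$, so this norm defines the usual topology. Therefore $s\mapsto\sum_ns_nx_n$ is an affine homeomorphism of $\mathfrak P_\infty$ onto a closed subset of $\mathcal B$.

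(iii) ⇒ (i). The set $\mathfrak P_\infty$ is μ-compact and is not compact. □

Next we answer Question 3. It turns out that pointwise μ-compactness already determines the lattice.

**Theorem 3.** *Let $X$ be a separable Banach lattice and let $\mathcal B_+=\{x\ge0\mid\|x\|\le1\}$. The following properties are equivalent:*

*(i) $\mathcal B_+$ is μ-compact;*

*(ii) $\mathcal B_+$ is pointwise μ-compact;*

*(iii) $X$ is finite-dimensional or lattice isomorphic to $l_1$.*

**Proof.** The implication (i) ⇒ (ii) is obvious, and (iii) ⇒ (i) follows from [5, Propositions 4 and 9].

Assume (ii). For $x\ge0$ consider the classical functional (cf. [14, Chapter IV])
$$e(x)=\sup\Bigl\{\sum_i\|x_i\|\ \Big|\ x=\sum_ix_i,\ x_i\ge0\Bigr\},$$
where the sums are finite. We show that $e(x)<\infty$. By homogeneity we may assume that $\|x\|\le1/2$. Let $\mathcal Q$ be the compact set from Definition 1 for the point $x$ and $\varepsilon=1/4$.

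Take a decomposition of $x$ into nonzero positive terms $x_i$. Put $u_i=x_i/\|x_i\|$ and $J=\{i\mid u_i\notin\mathcal Q\}$. Suppose that $\sum_{i\in J}\|x_i\|\ge1/4$. Choose $0\le s_i\le\|x_i\|$ with $\sum_{i\in J}s_i=1/4$. Then
$$x=\sum_{i\in J}s_iu_i+\tfrac34w,\qquad 0\le w\le\tfrac43x ,$$
is an expansion in $\mathcal B_+$ with weight at least $1/4$ outside $\mathcal Q$. This is impossible, so $\sum_{i\in J}\|x_i\|<1/4$.

The unit vectors of $\mathcal Q$ form a compact set of nonzero positive elements. A finite covering argument gives a positive functional $\varphi$ with $\varphi\ge1$ on this set. Thus $\sum_i\|x_i\|\le\frac14+\varphi(x)$, and $e(x)<\infty$.

By the Riesz decomposition property, $e$ is additive on the positive cone. It therefore extends to a positive linear functional, which is automatically continuous. Since $e(x)\ge\|x\|$, the formula $x\mapsto e(|x|)$ defines an equivalent lattice norm that is additive on the cone. By Kakutani's theorem [14], $X$ is lattice isomorphic to a space $L_1(\Omega)$.

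Finally, let $0\le y\le x$, where $\|x\|\le1/2$. The expansion $x=\frac12(2y)+\frac12\bigl(2(x-y)\bigr)$ shows that $2y\in\mathcal Q$. Hence order intervals are compact. The Rademacher functions show that this is impossible if $\Omega$ has a nonatomic part. So $\Omega$ is purely atomic, and separability gives (iii). □

## 4 Unbounded sets

In this section $\mathcal A$ is a $\tilde\mu$-compact set and $\mathcal R=\mathrm{rec}\,\mathcal A$. We show how the main results of [5] change in the unbounded case.

### 4.1 Barycentric decompositions

Consider the closed convex cone
$$\Gamma=\{(tx,t)\mid x\in\mathcal A,\ t>0\}\cup(\mathcal R\times\{0\})\subset E\times\mathbb R .$$
A continuous affine function $a$ on $E$ extends to a linear functional $\tilde a$ with $\tilde a(y,1)=a(y)$. By homogeneity and continuity, the inequalities $p\le g$ and $p^{(n)}\le h$ from (1) extend to $\Gamma$. Hence the energy (2) gives a function
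$$\tilde H(y,t)=t+\sum_k\bigl(c_k\tilde g_k+2^k\tilde h_k\bigr)(y,t)$$
on $\Gamma$. It is additive and positively homogeneous, and by (T) its sublevel sets are compact. In Choquet's terminology these sets are caps of $\Gamma$.

The next theorem extends the Choquet theorem, as well as Klee's theorem [15] on locally compact sets.

**Theorem 4.** *Every $x\in\mathcal A$ has a representation*
$$x=\int y\,\mu(dy)+\int v\,\nu(dv),$$
*where $\mu$ is a probability measure carried by $\mathrm{extr}\,\mathcal A$ and $\nu$ is a finite measure carried by the extreme rays of $\mathcal R$. The integrals are understood in the weak sense.*

**Proof.** Construct $\tilde H$ for $\mathcal C=\{x\}$. The point $(x,1)$ lies in the metrizable cap $\{\tilde H\le3\}$. By the Choquet theorem it is the barycenter of a measure $\pi$ carried by the extreme points of this cap. The nonzero extreme points of a cap lie on extreme rays of the cone [1, Section 13].

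If $(y,t)$ spans an extreme ray of $\Gamma$, then $y/t\in\mathrm{extr}\,\mathcal A$ when $t>0$, and $y$ spans an extreme ray of $\mathcal R$ when $t=0$. Let $\mu$ be the image of the probability measure $t\,d\pi$ under the map $(y,t)\mapsto y/t$. Let $\nu$ be the restriction of $\pi$ to the set $\{t=0,\ y\ne0\}$. □

In Banach spaces the unbounded case reduces completely to the bounded one.

**Proposition 2.** *If $E$ is a Banach space, then $\Gamma$ has a bounded μ-compact base $\mathcal B$. Thus $\mathcal A$ is projectively equivalent to the set $\mathcal B\setminus\{t=0\}$.*

**Proof.** By Lemma 2 there is a continuous affine $g$ with $g\ge\|\cdot\|$ on $\mathcal A$. The base $\mathcal B=\{(y,t)\in\Gamma\mid t+\tilde g(y,t)=1\}$ is closed and bounded.

Let $\mathcal C'\subseteq\mathcal B$ be compact, and fix $x_0\in\mathcal A$. The points $(y+x_0)/(t+1)$, where $(y,t)\in\mathcal C'$, form a compact set $\mathcal C\subseteq\mathcal A$. For the corresponding function $\tilde H$ we have
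$$\tilde H(y,t)\le\tilde H(y+x_0,t+1)\le6\qquad\text{on }\mathcal C'.$$
So $\mathcal B$ has property (ii) of Theorem 1. The required projective map is $x\mapsto(x,1)/(1+g(x))$. □

### 4.2 Convex hulls and the CE-properties

Let $M_{\le x}$ be the set of measures $\mu\in M(\mathcal A)$ for which all the seminorms $p_k$ are integrable and $x-\mathbf b(\mu)\in\mathcal R$. If $\mathcal A$ is bounded, these are the measures with barycenter $x$.

**Lemma 4.** *Let $x_m\to x$ in $\mathcal A$ and let $\mu_m\in M_{\le x_m}$. Then $\{\mu_m\}$ is relatively compact, and all its limit points belong to $M_{\le x}$.*

**Proof.** By (R) we have $\int a\,d\mu_m\le a(x_m)$ for every continuous affine $a\ge0$ on $\mathcal A$. Applying this to the terms of an energy bounded on $\{x_m\}\cup\{x\}$, we see that the sequence is tight.

Any limit point $\mu$ satisfies $\int a\,d\mu\le a(x)$ for all such $a$. The choice $a=g_k\ge p_k$ gives integrability of the seminorms. Then (R) gives $x-\mathbf b(\mu)\in\mathcal R$. □

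**Proposition 3.** *For a bounded lower semicontinuous function $f$ on $\mathcal A$,*
$$\overline{\mathrm{co}}f(x)=\min_{\mu\in M_{\le x}}\int f\,d\mu.\tag{3}$$
*If $f$ is bounded and continuous, then $\mathrm{co}f=\overline{\mathrm{co}}f$.*

**Proof.** Denote the infimum over $M_{\le x}$ by $F(x)$. By Lemma 4 it is attained, and $F$ is lower semicontinuous. Clearly $F$ is convex and $F\le f$, so $F\le\overline{\mathrm{co}}f$.

A bounded convex function does not increase in the directions of $\mathcal R$. Hence, by Jensen's inequality, for $\mu\in M_{\le x}$ we have
$$\overline{\mathrm{co}}f(x)\le\overline{\mathrm{co}}f(\mathbf b(\mu))\le\int f\,d\mu .$$
This proves (3).

Now let $f$ be continuous, let $\mu\in M_{\le x}$, and let $\varepsilon>0$. Cover a compact set of measure greater than $1-\varepsilon$ by finitely many closed convex subsets of $\mathcal A$, on each of which the oscillation of $f$ is less than $\varepsilon$. Make these sets disjoint, add the remainder as one more cell, and replace each cell by its barycenter. This gives an expansion of $\mathbf b(\mu)$ with
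$$\sum_i\lambda_if(y_i)\le\int f\,d\mu+\varepsilon\bigl(1+2\sup|f|\bigr).$$
Therefore $\mathrm{co}f(x)\le\mathrm{co}f(\mathbf b(\mu))\le\int f\,d\mu$. □

A convex set is *stable* if the map $(y,z)\mapsto\frac12(y+z)$ is open. For a metrizable set this means the following: if $x_m\to\frac12(y+z)$, then $x_m=\frac12(y_m+z_m)$ for some $y_m\to y$ and $z_m\to z$.

**Theorem 5.** *A $\tilde\mu$-compact set is stable if and only if the convex hull of every bounded continuous function on it is continuous (the strong CE-property).*

**Proof.** Let $\mathcal A$ be stable, let $f$ be bounded and continuous, and let $x_m\to x$. By induction, every expansion of $x$ with dyadic weights is a limit of expansions of $x_m$ with the same weights.

Since $f$ is bounded, dyadic expansions suffice to compute $\mathrm{co}f(x)$. Indeed, one can round the weights down and collect the small remainder into one point. So $\mathrm{co}f$ is upper semicontinuous. It is lower semicontinuous by Proposition 3.

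Conversely, assume the strong CE-property, and let $x_m\to x=\frac12(y+z)$. We distinguish two cases.

*Case 1: $z-y\in\mathcal R$ or $y-z\in\mathcal R$.* By symmetry assume the former. For $f=\min\{1,d(\cdot,y)\}$, formula (3) gives $\mathrm{co}f(x)=0$. Hence $\mathrm{co}f(x_m)\to0$.

Take expansions of $x_m$ with $\sum_i\lambda_if(y_i)\le\delta_m^2$, where $0<\delta_m\to0$. Merging the points lying within $\delta_m$ of $y$, and separately the remaining points, we obtain
$$x_m=(1-\gamma_m)y_m+\gamma_mw_m,\qquad y_m,w_m\in\mathcal A,\quad y_m\to y,\quad\gamma_m\to0 .$$
For large $m$ the point $z_m=2x_m-y_m=(1-2\gamma_m)y_m+2\gamma_mw_m$ lies in $\mathcal A$, and $z_m\to z$.

*Case 2: $\pm(z-y)\notin\mathcal R$.* The same argument with $f=\min\{1,d(\cdot,\{y,z\})\}$ gives expansions
$$x_m=\alpha_my_m'+\beta_mz_m'+\gamma_mw_m,\qquad y_m'\to y,\quad z_m'\to z,\quad\gamma_m\to0 .$$
If $\alpha$ is a limit point of $\{\alpha_m\}$, then Lemma 4 gives $(\alpha-\frac12)(z-y)\in\mathcal R$. So $\alpha=\frac12$, and $\theta_m=\min\{\alpha_m,\beta_m\}\to\frac12$.

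The vector $r_m=x_m-\theta_m(y_m'+z_m')$ tends to zero and belongs to $(1-2\theta_m)\mathcal A$. The points
$$y_m=2\theta_my_m'+r_m,\qquad z_m=2\theta_mz_m'+r_m$$
lie in $\mathcal A$, converge to $y$ and $z$, and have midpoint $x_m$. □

The remaining part of the Vesterstrøm–O'Brien theorem, in which only concave functions are tested, does not extend to unbounded sets.

**Example 2.** Let $\mathcal Q\subset\mathbb R^3$ be the convex hull of the circle $\{(\cos\phi,\sin\phi,0)\}$ and the points $(1,0,\pm1)$. Let $\mathcal A\subset\mathbb R^4$ be the cone over $\mathcal Q\times\{1\}$. The last coordinate is an energy, so $\mathcal A$ is $\tilde\mu$-compact.

This cone is not stable, because a sequence of its extreme rays converges to a ray that is not extreme. On the other hand, a bounded continuous concave function $f$ on $\mathcal A$ does not decrease along rays. By Proposition 3, $\mathrm{co}f\equiv f(0)$. Thus $\mathcal A$ has the CE-property.

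**Remark 1.** The positive cone of $l_p$, $1<p<\infty$, is not $\tilde\mu$-compact even in the weak topology, contrary to a statement in [5, Section 5]. Indeed, let $x=\sum_ne_n/n$ and $s=\sum_{n\le N}1/n$. Then $x$ has an expansion with total weight $1/2$ on the points $2se_n$, $n\le N$. These points leave every bounded set as $N\to\infty$.

## 5 Applications to quantum information theory

Let $\mathcal H$ be an infinite-dimensional separable Hilbert space. On $\mathfrak S(\mathcal H)$, a positive Hamiltonian $H$ with compact resolvent defines the energy $\rho\mapsto\mathrm{Tr}\,H\rho$. Every compact set of states has bounded energy for some such Hamiltonian [16], and this is how the μ-compactness of $\mathfrak S(\mathcal H)$ is proved. Theorem 1 shows that the same mechanism is present in every μ-compact convex set.

The continuity of the convex roof entanglement monotones in [5, Theorem 2] rests on μ-compactness. We can now say where this property is available. The first assertion below extends [5, Proposition 11], which concerns Schatten classes.

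**Corollary 2.** *1) The bounded part of the positive cone of a separable symmetrically normed ideal of compact operators on $\mathcal H$ is μ-compact, or pointwise μ-compact, if and only if the ideal is the trace class.*

*2) The set of normal states of a von Neumann algebra with separable predual is μ-compact in the norm topology, or pointwise μ-compact, if and only if the algebra is a direct sum of type I factors.*

**Proof.** 1) The self-adjoint diagonal operators of the ideal form a Banach lattice. If the bounded part of the cone is pointwise μ-compact, then by Theorem 3 the norm of this lattice is equivalent to a norm that is additive on the cone. All rank-one projectors have the same norm, so the norm of the ideal is equivalent to the trace norm. The converse is contained in [5, Proposition 11].

2) The normal states of a direct sum of type I factors form a closed convex subset of $\mathfrak S(\mathcal H)$. Any other algebra has a central summand without minimal projections. The normal states of this summand form a closed convex set without extreme points. Such a set is not pointwise μ-compact [5, Proposition 5]. □

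**Corollary 3.** *A Banach space contains a closed bounded convex set affinely homeomorphic to $\mathfrak S(\mathcal H)$ if and only if it is not reflexive.*

**Proof.** By Theorem 2 it suffices to realize $\mathfrak S(\mathcal H)$ as a closed convex subset of $\mathfrak P_\infty$. Choose positive rank-one operators $A_n$ that separate states and satisfy $A=\sum_nA_n\le I$. Add to them the operators $(I-A)^{1/2}|k\rangle\langle k|(I-A)^{1/2}$, where $\{|k\rangle\}$ is an orthonormal basis. We obtain a resolution of the identity $\{M_n\}$ by finite-rank operators.

The map $\rho\mapsto\{\mathrm{Tr}\,M_n\rho\}$ is affine, continuous and injective. For a compact set of distributions and $\varepsilon>0$ there is $N$ such that $\mathrm{Tr}\,\rho\sum_{n\le N}M_n>1-\varepsilon$ on its preimage. Hence $\mathrm{Tr}\,P\rho>1-\varepsilon$ there, where $P$ is the finite-rank projector onto the range of $\sum_{n\le N}M_n$. So the preimage is compact. A proper continuous injection between metric spaces is a homeomorphism onto a closed set. □

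Finally, the continuity of convex hulls extends to unnormalized states.

**Corollary 4.** *The convex hull of every bounded continuous function on the cone $\mathfrak T_+(\mathcal H)$ of positive trace class operators is continuous.*

**Proof.** The cone is $\tilde\mu$-compact [5, Section 5], so by Theorem 5 it suffices to check stability. If $X=\frac12(Y+Z)$ in $\mathfrak T_+(\mathcal H)$, then $Y=X^{1/2}KX^{1/2}$ with $0\le K\le2I$. For $X_m\to X$ put
$$Y_m=X_m^{1/2}KX_m^{1/2},\qquad Z_m=2X_m-Y_m\ge0 .$$
Since $X_m^{1/2}\to X^{1/2}$ in the Hilbert–Schmidt norm, $Y_m\to Y$ and $Z_m\to Z$ in the trace norm. □

## 6 Possible generalizations and open questions

Lemma 2 uses expansions of points close to $\mathcal C$, so its proof does not apply to pointwise μ-compact sets.

**Question 1.** *Does every point of a pointwise μ-compact convex set have finite energy for some energy on this set?*

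By Example 1 the set $\mathfrak S(\mathcal H)$ is not universal for the class.

**Question 2.** *Is there a μ-compact convex set that contains a closed affine copy of every μ-compact convex set?*
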